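\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\zN}{\mathbb N}
\newcommand{\zZ}{\mathbb Z}
\newcommand{\zT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\Log}{Log}

\title{A Godefroy--Shapiro theorem for homogeneous polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cardeccia and Muro proved that the polynomial $f\mapsto f(0)f(\cdot+1)$ on $H(\C)$ is mixing, chaotic and frequently hypercyclic, whereas $f\mapsto f(0)f'$ is not hypercyclic. We settle the same questions for every product $P(f)=q(f)\,\phi(D)f$ of a nonzero scalar homogeneous polynomial and a convolution operator on $H(\C^N)$. If $\log^+|\phi(\lambda)|=O(|\lambda|/\log|\lambda|)$, the origin is attracting. In all other cases $P$ has the three properties, admits a strongly mixing measure with full support, and has frequently hypercyclic vectors of arbitrarily small exponential type. We also exhibit a non-normable nuclear Fr\'echet space on which no homogeneous polynomial of degree at least two is hypercyclic.
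\end{abstract}

\subjclass[2020]{47H60, 47A16, 37A25, 30D15, 46A45}
\maketitle

\section{Introduction}

A continuous self-map of a Fr\'echet space is \emph{hypercyclic} when some vector has a dense orbit under it. The oldest linear examples live on the space $H(\C)$ of entire functions: they are the translation operator of Birkhoff \cite{Bir29} and the differentiation operator of MacLane \cite{Mac52}. Godefroy and Shapiro \cite{GodSha91} showed that both belong to one family. Every convolution operator on $H(\C^N)$, other than the multiples of the identity, is hypercyclic and even chaotic. These operators were later found to be frequently hypercyclic \cite{BonGro06}, a notion due to Bayart and Grivaux \cite{BayGri06}, and to have strongly mixing measures with full support \cite{MurPinSav14}. We refer to \cite{GroPer11} for the linear theory.

Much less is known about homogeneous polynomials of degree at least two. Bernardes \cite{Ber98} observed that on a Banach space they attract a ball to the origin, so they are never hypercyclic. On non-normable spaces, hypercyclic examples were given by Peris \cite{Per01}, by Aron and Miralles \cite{AroMir08} and by Mart\'inez-Gim\'enez and Peris \cite{MarPer10}. The first one on $H(\C)$ is due to Cardeccia and Muro \cite{CarMur18}. Using Runge's Theorem, they proved that $f\mapsto f(0)f(\cdot+1)$ is mixing, chaotic and frequently hypercyclic. They also proved that $f\mapsto f(0)f'$ is not hypercyclic. Thus the operators of Birkhoff and MacLane behave in opposite ways once they are multiplied by $f(0)$. Products of a functional and an operator were studied further on Banach spaces in \cite{CarMurOrb} and in the bilinear setting in \cite{Car19}. As far as we know, it had not been determined which convolution operators yield hypercyclic polynomials.

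In this note we give the complete answer, in every degree and in any number of variables. The polynomial $P(f)=q(f)\,\phi(D)f$ is hypercyclic exactly when
$$\limsup_{|\lambda|\to\infty}\frac{\log|\lambda|}{|\lambda|}\,\log^+|\phi(\lambda)|=\infty,$$
whatever the nonzero scalar homogeneous polynomial $q$ may be. In that case it is also mixing, chaotic and frequently hypercyclic, and it has a strongly mixing measure with full support. For the polynomial of \cite{CarMur18} we obtain in addition the optimal growth of frequently hypercyclic vectors. These results come from a necessary and sufficient condition that applies to every operator satisfying the Frequent Hypercyclicity Criterion on a complex Fr\'echet space.

In the opposite direction, we show that non-normability of the space does not guarantee the existence of a hypercyclic homogeneous polynomial of degree at least two. This contrasts with the existence theorems for linear operators \cite{BonPer98} and for non-homogeneous polynomials \cite{BerPer13}.

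\section{Hypercyclic polynomials on $H(\C^N)$}

We begin with the terminology. All spaces are complex and all polynomials are continuous. An \emph{$m$-homogeneous polynomial}, $m\ge1$, is a map $q(x)=A(x,\dots,x)$ with $A$ continuous, symmetric and $m$-linear. If $q$ is scalar, then $|q|\le p^m$ for some continuous seminorm $p$, and any such bound gives, by polarization,
\begin{equation}\label{polar}
|A(x_1,\dots,x_m)|\le \frac{m^m}{m!}\,p(x_1)\cdots p(x_m).
\end{equation}

Let $P$ be a continuous self-map of a separable Fr\'echet space. It is \emph{mixing} if, for any nonempty open sets $U,V$, we have $P^n(U)\cap V\neq\emptyset$ for all large $n$. It is \emph{chaotic} if it is hypercyclic and its periodic vectors are dense. It is \emph{frequently hypercyclic} if some orbit visits each nonempty open set along a set of times of positive lower density. Each of these properties implies hypercyclicity, the first one by Birkhoff's Transitivity Theorem. A $P$-invariant Borel probability measure $\nu$ is \emph{strongly mixing} if $\nu(U\cap P^{-n}V)\to\nu(U)\nu(V)$ for all Borel sets $U,V$. If such a measure has full support, then $P$ is mixing and, by the ergodic theorem, $\nu$-almost every vector is frequently hypercyclic.

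The topology of $H(\C^N)$ is given by the norms $\|f\|_R=\sup_{|z|\le R}|f(z)|$. The \emph{convolution operators} are those that commute with translations. They are the operators $\phi(D)=\sum a_\alpha D^\alpha$, where $\phi(\lambda)=\sum a_\alpha\lambda^\alpha$ is entire of exponential type \cite{GodSha91}. The functions $e_\lambda(z)=e^{\lambda\cdot z}$ span a dense subspace, and $\phi(D)e_\lambda=\phi(\lambda)e_\lambda$. We write $M_\phi(r)=\max_{|\lambda|\le r}|\phi(\lambda)|$.

\begin{theorem}\label{main}
Let $N\ge1$ and $d\ge2$. Let $q\ne0$ be a scalar $(d-1)$-homogeneous polynomial on $H(\C^N)$ and let $\phi(D)$ be a convolution operator. For the $d$-homogeneous polynomial
$$P(f)=q(f)\,\phi(D)f$$
the following are equivalent:
\begin{itemize}
\item[(a)] $\displaystyle\limsup_{r\to\infty}\frac{\log r}{r}\,\log^+M_\phi(r)=\infty$;
\item[(b)] $P$ is hypercyclic;
\item[(c)] $P$ is mixing;
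\item[(d)] $P$ is chaotic;
\item[(e)] $P$ is frequently hypercyclic;
\item[(f)] $P$ has a strongly mixing invariant probability measure with full support.
\end{itemize}
If they hold, then for every $\epsilon>0$ there is a frequently hypercyclic vector $f$ with $|f(z)|\le Ce^{\epsilon|z|}$. If they fail, then $P^n(f)\to0$ for all $f$ in a neighborhood of $0$.
\end{theorem}

Every symbol of positive exponential type satisfies (a). The main theorem of \cite{CarMur18} is the case $N=1$, $q(f)=f(0)$, $\phi(\lambda)=e^\lambda$.

We will deduce Theorem \ref{main} from a general criterion. From now on $T$ is an operator on a separable Fr\'echet space $X$, $d\ge2$, $m=d-1$, $q\ne0$ is a scalar $m$-homogeneous polynomial on $X$, and $P(x)=q(x)Tx$. By induction,
\begin{equation}\label{cn}
P^n(x)=c_n(x)T^nx,\qquad c_n(x)=\prod_{j=0}^{n-1}q(T^jx)^{d^{n-1-j}},
\end{equation}
and $c_n$ is homogeneous of degree $d^n-1$.

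Call a vector $x$ \emph{summable} if there is a sequence $(x_n)_{n\in\zZ}$ such that $x_0=x$, $Tx_n=x_{n+1}$ and $\sum x_n$ converges unconditionally. Recall that $\sum a_nx_n$ then converges uniformly with respect to the scalars $|a_n|\le1$. Summable vectors form a linear subspace. We say that $T$ satisfies the \emph{Frequent Hypercyclicity Criterion} if this subspace is dense. The criterion of Bonilla and Grosse-Erdmann \cite{BonGro07} implies this one: take $x_{-n}=S^nx$, where $S$ is their right inverse.

\begin{theorem}\label{criterion}
Suppose that $T$ satisfies the Frequent Hypercyclicity Criterion. For a set $W\subseteq X$ put $s_j(W)=\sup_{x\in W}|q(T^jx)|\in[0,\infty]$. Then each of the properties {\rm(b)--(f)} of $P(x)=q(x)Tx$ is equivalent to
\begin{equation}\label{escape}
\sum_{j=0}^\infty d^{-j}\log^+s_j(W)=\infty\quad\text{for every neighborhood $W$ of $0$.}
\end{equation}
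\end{theorem}

The periodic vectors in \cite{CarMur18} are obtained by rescaling a function by a root of $c_n$. We perform this rescaling for all $n$ at once, with an analogue of the Green function of a homogeneous map of $\C^n$ (see \cite{HubPap94}). Fix a continuous seminorm $p$ with $|q|\le p^m$ and set
$$\rho(x)=\sum_{j=0}^\infty2^{-j}p(T^jx),\qquad X_\rho=\{x\in X:\rho(x)<\infty\}.$$
Then $\rho$ is a seminorm on the $T$-invariant subspace $X_\rho$, which contains every vector with bounded orbit. For $x\in X_\rho$ we have
\begin{equation}\label{upper}
\log|q(T^jx)|\le m\log\big(2^j\rho(x)\big),
\end{equation}
so we may define
$$G(x)=\sum_{j=0}^\infty d^{-j-1}\log|q(T^jx)|\in[-\infty,\infty).$$
Directly from the definition,
\begin{equation}\label{Gid}
G(\lambda x)=G(x)+\log|\lambda|,\qquad d^nG(x)=\log|c_n(x)|+G(T^nx).
\end{equation}
Each $q\circ T^j$ is $\rho$-continuous by \eqref{polar}. By \eqref{upper}, the terms of the series have summable upper bounds on $\rho$-bounded sets. Hence $G$ is upper semicontinuous for $\rho$, and for $x,y\in X_\rho$ the function $t\mapsto G(x+ty)$ is subharmonic on $\C$ or identically $-\infty$.

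Let $d\zeta$ denote normalized Lebesgue measure on the unit circle $\zT$. Since $|q(x+\zeta y)|=|q(\bar\zeta x+y)|$ for $\zeta\in\zT$, the submean inequality gives
\begin{equation}\label{avg}
\int_\zT\log|q(x+\zeta y)|\,d\zeta\ge\log|q(y)|\qquad(x,y\in X).
\end{equation}

The following lemma takes the place of Runge's Theorem.

\begin{lemma}\label{zeros}
Assume \eqref{escape}. Let $Y$ be a dense subspace of $X$ whose elements have bounded $T$-orbits, and suppose that $G(v)>-\infty$ for some $v\in Y$. Then $\{y\in Y:G(y)=0\}$ is dense in $X$.
\end{lemma}

\begin{proof}
Fix $y_0\in Y$ and an open absolutely convex neighborhood $W$ of $0$. We look for a zero of $G$ in the convex set $U=(y_0+W)\cap Y$. By density, $s_j(W)=s_j(W\cap Y)$.

First we find $y_-\in U$ with $G(y_-)=-\infty$. The sequence $q(T^jy_0)$ is bounded, while $\sup_js_j(W)=\infty$ by \eqref{escape}. So there are $j$ and $h\in W\cap Y$ with $|q(T^jh)|>|q(T^jy_0)|$. These are the moduli of the leading and constant coefficients of the polynomial $t\mapsto q(T^j(y_0+th))$, which therefore has a root with $|t|<1$. Take $y_-=y_0+th$.

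Next we find $y_+\in U$ with $G(y_+)>0$. After rescaling, $v\in\frac12W$. The number $L=\sum_jd^{-j-1}\big|\log|q(T^jv)|\big|$ is finite. Given $J$ and $h_j\in2^{-j-2}W\cap Y$ for $0\le j\le J$, consider the vectors
$$y=y_0+\zeta v+\sum_{j=0}^J\zeta_jh_j\in U,\qquad(\zeta,\zeta_0,\dots,\zeta_J)\in\zT^{J+2}.$$
By \eqref{avg}, the mean of $\log|q(T^jy)|$ over the torus is at least $\log|q(T^jv)|$. For $j\le J$ it is also at least $\log|q(T^jh_j)|$. Since $\max\{a,b\}\ge a^+-|b|$, the mean of $G(y)$ is at least
$$\sum_{j=0}^Jd^{-j-1}\log^+|q(T^jh_j)|-L.$$
The supremum of the last sum over $J$ and the $h_j$ is $\sum_jd^{-j-1}\log^+\big(2^{-m(j+2)}s_j(W)\big)$, which is infinite by \eqref{escape}. This provides $y_+$.

Finally, $u(t)=G(y_-+t(y_+-y_-))$ is subharmonic, with $u(0)=-\infty$ and $u(1)>0$. By upper semicontinuity there is a least $t_0\in(0,1]$ with $u(t_0)\ge0$. A segment is non-thin at its endpoints \cite[Theorem 3.8.3]{Ran95}, that is, $\limsup_{t\uparrow t_0}u(t)=u(t_0)$ for every subharmonic function $u$. Hence $u(t_0)=0$.
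\end{proof}

\subsection*{Proof that $P$ is mixing and frequently hypercyclic}
We show that \eqref{escape} implies (f), and therefore (b), (c) and (e). To control the growth of the vectors later on, we prove slightly more. Theorem \ref{criterion} needs only the case $E=X$.

\begin{proposition}\label{measure}
Assume \eqref{escape}. Let $E$ be a separable Fr\'echet space, continuously included in $X$, on which $T$ acts continuously. Suppose that the space $Y$ of summable vectors of $T|_E$ is dense in $X$. Then $P$ satisfies {\rm(f)} on $X$ and has a frequently hypercyclic vector that belongs to $E$.
\end{proposition}

\begin{proof}
The proof has four steps. The second is a variant of the constructions of invariant measures for linear operators by Murillo-Arcila and Peris \cite{MurPer13} and Agneessens \cite{Agn22}. Let $(p_k)$ be an increasing sequence of seminorms defining the topology of $E$.

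\emph{Step 1: zeros of $G$.} Take $x\in Y$ with $q(x)\ne0$, and let $(x_n)_{n\in\zZ}$ be its sequence. For $\zeta\in\zT^{\zN_0}$ put $v_n=\sum_{i\ge0}2^{-i}\zeta_ix_{n-i}$. Then $Tv_n=v_{n+1}$. For finite $I\subset\zZ$,
$$p_k\Big(\sum_{n\in I}v_n\Big)\le\sum_{i\ge0}2^{-i}p_k\Big(\sum_{n\in I}x_{n-i}\Big),$$
which tends to $0$ as $\min_{n\in I}|n|\to\infty$ by dominated convergence. So $v_0\in Y$. Applying \eqref{avg} in the variable $\zeta_j$, we see that the mean of $\log|q(T^jv_0)|$ is at least $\log|q(2^{-j}x)|$. Hence $G(v_0)>-\infty$ for some $\zeta$.

By Lemma \ref{zeros} there is a sequence $(y^k)_{k\ge1}$ in $Y$, dense in $X$, with $G(y^k)=0$ for all $k$. Let $(y^k_n)_{n\in\zZ}$ be the sequence associated with $y^k$.

\emph{Step 2: a stationary random vector.} Let $\Omega=([0,1]\times\zT)^{\zN\times\zZ}$, with coordinates $(t_{k,n},\zeta_{k,n})$ and the product $\Prob$ of the normalized Lebesgue measures. For exponents $a_k\ge1$ set
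$$\xi_{k,n}=t_{k,n}^{a_k}\zeta_{k,n},\qquad Z_k=\sum_{n\in\zZ}\xi_{k,n}y^k_n.$$
As $a_k\to\infty$, $p_k(Z_k)$ tends to $0$ almost surely and boundedly. Fix $a_k$ so that $\E\,p_k(Z_k)\le2^{-k}$. Then $\sum_k\E\,p'(Z_k)<\infty$ for every continuous seminorm $p'$ on $E$, and $Z=\sum_kZ_k$ converges almost surely in $E$.

Let $\sigma$ be the Bernoulli shift on $\Omega$ for which $\xi_{k,n}\circ\sigma=\xi_{k,n-1}$. Then $TZ_k=Z_k\circ\sigma$ and $TZ=Z\circ\sigma$. In particular $\E\rho(Z_k)=2\E\,p(Z_k)$, and $Z\in X_\rho$ almost surely.

The variable $\log|q(Z)|$ is integrable. Indeed, $\log^+|q(Z)|\le m\,p(Z)$, and \eqref{avg} in the variable $\zeta_{1,0}$ gives
$$\E\log|q(Z)|\ge\E\log|q(t_{1,0}^{a_1}y^1)|=\log|q(y^1)|-ma_1.$$
This is finite because $G(y^1)=0$.

\emph{Step 3: the measure.} Let $\Log$ be the logarithm with imaginary part in $(-\pi,\pi]$. By stationarity, the series
$$\Gamma=\sum_{j=0}^\infty d^{-j-1}\Log q(T^jZ)$$
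converges almost surely and in $L^1$. We have $\operatorname{Re}\Gamma=G(Z)$ and $d\,\Gamma=\Log q(Z)+\Gamma\circ\sigma$. Define, almost everywhere on $\Omega\times\zT$,
$$\Phi(\omega,\eta)=\eta\,e^{-\Gamma(\omega)}Z(\omega)\in E.$$
Then
$$P(\Phi(\omega,\eta))=\eta^de^{-d\,\Gamma(\omega)}q(Z(\omega))\,Z(\sigma\omega)=\Phi(\sigma\omega,\eta^d).$$
The map $(\omega,\eta)\mapsto(\sigma\omega,\eta^d)$ is a product of two strongly mixing transformations. Therefore the distribution $\nu$ of $\Phi$ on $X$ is $P$-invariant and strongly mixing.

\emph{Step 4: the support.} It suffices to prove that each $y=y^k$ lies in the support of $\nu$. Fix a continuous seminorm $p'$ on $X$ and $\epsilon>0$, and put $\rho'=\rho+p'$. Write $Z=\xi y+Z'$, where $\xi=\xi_{k,0}$ is independent of $Z'$.

We claim that $\Prob(\rho'(Z')<\delta)>0$ for every $\delta>0$. By Step 2, $\sum_l\E\rho'(Z_l)<\infty$. Also, for each $l$,
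$$\rho'\Big(\sum_{|n|>M}\xi_{l,n}y^l_n\Big)\to0\quad\text{uniformly on $\Omega$ as $M\to\infty$}.$$
To see this, note that $p\big(\sum_{|n|>M}\xi_{l,n}y^l_{n+j}\big)$ tends uniformly to $0$ for each $j$, and is bounded independently of $j$, $M$ and $\omega$. Thus $Z'=Z''+Z'''$, where $Z''$ consists of finitely many terms $\xi_{l,n}y^l_n$ and the remainder satisfies $\E\rho'(Z''')<\delta/2$. The events $\rho'(Z'')<\delta/2$ and $\rho'(Z''')<\delta/2$ are independent and both have positive probability. This proves the claim.

Consequently the event
$$D=\{|\xi-1|<\delta,\ \rho'(Z')<\delta\}$$
has positive probability. On $D$ we have $\rho'(Z-y)\le\delta(\rho'(y)+1)$. Since $G$ is upper semicontinuous and $G(y)=0$, we may choose $\delta$ so small that $\log(1-\delta)>-\epsilon$ and that, on $D$,
$$p'(Z-y)<\epsilon\quad\text{and}\quad G(Z)<\epsilon.$$

For a lower bound on $G(Z)$ we use rotations. Multiplying all the coordinates $\zeta_{l,n}$ with $(l,n)\neq(k,0)$ by the same $\zeta\in\zT$ preserves $\Prob$ and $D$, and changes $Z$ into $\xi y+\zeta Z'$. By subharmonicity and \eqref{Gid},
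$$\E[G(Z)\mid D]=\E\Big[\int_\zT G(\xi y+\zeta Z')\,d\zeta\;\Big|\;D\Big]\ge\E[G(\xi y)\mid D]\ge\log(1-\delta)>-\epsilon.$$
So, with positive probability, $p'(Z-y)<\epsilon$ and $|G(Z)|<\epsilon$.

Now $\Phi=\eta'e^{-G(Z)}Z$, where $\eta'=\eta e^{-i\operatorname{Im}\Gamma}$ is uniform on $\zT$ and independent of $\omega$. We may therefore also require $|\eta'-1|<\epsilon$. As $\epsilon$ and $p'$ are arbitrary, every neighborhood of $y$ has positive $\nu$-measure.

This proves (f). By the ergodic theorem, $\Phi(\omega,\eta)\in E$ is almost surely frequently hypercyclic.
\end{proof}

\subsection*{Proof that $P$ is chaotic}
Assume \eqref{escape} and the Frequent Hypercyclicity Criterion. We already know that $P$ is hypercyclic. If $x$ is summable, then $\sum_{i\in\zZ}x_{in}$ is $n$-periodic for $T$ and tends to $x$ as $n\to\infty$. So the subspace $Y$ of $T$-periodic vectors is dense.

Choose $x\in Y$ with $q(x)\ne0$, say of period $n$. The operator $T$ is bijective on the finite dimensional space spanned by the orbit of $x$. Hence none of the polynomials $q\circ T^j$, $0\le j<n$, vanishes identically on that space, and there is a vector $v$ in it at which none of them vanishes. Then $G(v)>-\infty$. By Lemma \ref{zeros}, the vectors $y\in Y$ with $G(y)=0$ are dense.

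Take such a $y$ and let $n$ run through the multiples of its period. By \eqref{Gid}, $|c_n(y)|=1$. Choose $\zeta_n\in\zT$ with $\zeta_n^{d^n-1}c_n(y)=1$ and $\zeta_n\to1$. Then $P^n(\zeta_ny)=\zeta_n^{d^n}c_n(y)y=\zeta_ny$. Thus $y$ is a limit of periodic vectors of $P$, and (d) holds.

\subsection*{Proof that \eqref{escape} is necessary}
Suppose that $\Sigma=\sum_jd^{-j}\log^+s_j(W)<\infty$ for some neighborhood $W$ of $0$. By \eqref{cn}, for $x\in W$,
\begin{equation}\label{small}
\log|c_n(x)|\le d^{n-1}\Sigma,\qquad\log|q(P^nx)|=m\log|c_n(x)|+\log|q(T^nx)|\le2d^n\Sigma.
\end{equation}
The polynomial $q\circ P^n$ has degree $md^n$, so $|q(P^nx)|<1$ for all $n$ and all $x\in e^{-2\Sigma-1}W$. A dense orbit would enter this neighborhood. It would then have only finitely many points in the nonempty open set $\{|q|>1\}$, which is impossible. Hence $P$ is not hypercyclic. The proof of Theorem \ref{criterion} is complete. \qed

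\subsection*{Proof that the origin is attracting when (a) fails}
We now turn to Theorem \ref{main}, so $X=H(\C^N)$ and $T=\phi(D)$. If (a) fails, there is $C>0$ with $\log^+M_\phi(r)\le Cr/\log r$ for all $r\ge e$. Put
$$\kappa=\frac{C}{\log(3/2)},\qquad b_j=Cej(3/2)^j.$$
For $r\ge e(3/2)^j$ we have $j\log^+M_\phi(r)\le\kappa r$. For smaller $r$ we have $j\log^+M_\phi(r)\le b_j$. Thus
$$|\phi(\lambda)|^j\le e^{b_j+\kappa|\lambda|}\qquad(\lambda\in\C^N).$$

Write $\phi^j=\sum a_{j,\alpha}\lambda^\alpha$ and $s=2e^{\kappa\sqrt N}$. Cauchy's inequalities on the polydisc of radius $|\alpha|$, together with $\alpha!\le|\alpha|^{|\alpha|}$, give $\alpha!\,|a_{j,\alpha}|\le e^{b_j}(s/2)^{|\alpha|}$. They also give $\|D^\alpha f\|_R\le\alpha!\,s^{-|\alpha|}\|f\|_{R+s\sqrt N}$. Summing over $\alpha$,
\begin{equation}\label{Tj}
\|T^jf\|_R\le2^Ne^{b_j}\|f\|_{R+s\sqrt N}\qquad(R>0,\ j\ge0).
\end{equation}

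Since $\sum d^{-j}b_j<\infty$, the series in \eqref{escape} has a finite sum $\Sigma$ for some $W$, and $P$ is not hypercyclic. Moreover, by \eqref{small} and homogeneity, $|c_n(f)|\le e^{\Sigma+1-d^n}$ for $f\in e^{-\Sigma-1}W$. As $b_n=o(d^n)$, \eqref{Tj} shows that $P^n(f)\to0$ for these $f$.

\subsection*{Proof that (a) implies the other properties}
Assume (a) and fix $\epsilon>0$. Since $\phi$ is not constant, there is $\lambda_0$ with $|\lambda_0|<\epsilon/2$, $\phi(\lambda_0)\ne0$ and $\nabla\phi(\lambda_0)\ne0$. Replacing $(q,\phi)$ by $(\phi(\lambda_0)q,\phi/\phi(\lambda_0))$ changes neither $P$ nor (a), so we assume $\phi(\lambda_0)=1$.

Let $E$ be the separable Banach space of entire functions such that $|f(z)|e^{-\epsilon|z|}\to0$ at infinity, with the weighted supremum norm. There are $C,R$ such that $|Tf(z)|\le C\sup_{|w|\le R}|f(z+w)|$, so $T$ acts continuously on $E$. By Theorem \ref{criterion} and Proposition \ref{measure}, it is enough to prove two things: the summable vectors of $T|_E$ are dense in $H(\C^N)$, and \eqref{escape} holds.

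\emph{Summable vectors.} This is the usual argument with Fourier coefficients of eigenvector fields \cite{BonGro06,MurPinSav14}. By the inverse function theorem, there is a biholomorphism $\Lambda$ from a polydisc $\Delta\times\Delta'\subset\C\times\C^{N-1}$ centered at $0$ onto a neighborhood of $\lambda_0$ inside $\{|\lambda|<\epsilon/2\}$, such that $\phi(\Lambda(t,w))=e^{it}$. For $w\in\Delta'$ and $\chi\in C_c^\infty(\Delta\cap\mathbb R)$ put
$$x_n=\int e^{int}\chi(t)\,e_{\Lambda(t,w)}\,dt\qquad(n\in\zZ).$$
Then $Tx_n=x_{n+1}$. Two integrations by parts give
$$|x_n(z)|\le C(1+n^2)^{-1}(1+|z|)^2e^{\epsilon|z|/2},$$
so $x_0$ is summable in $E$. If $\ell\in H(\C^N)'$ annihilates all these vectors, then $\ell(e_{\Lambda(t,w)})=0$ for real $t$ and all $w$. The entire function $\lambda\mapsto\ell(e_\lambda)$ then vanishes identically, and $\ell=0$. Density follows from the Hahn--Banach Theorem.

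\emph{Condition \eqref{escape}.} Fix $R>0$ and put $s_j=\sup\{|q(T^jf)|:\|f\|_R\le1\}$. By homogeneity it suffices to show that $\sup_jd^{-j}\log s_j=\infty$, and we may assume that every $s_j$ is finite. The constants below do not depend on $j$ or $r$.

Let $A$ be the symmetric form of $q$. The $e_\lambda$ with $\phi(\lambda)\ne0$ span a dense subspace. Hence there are points $a,\lambda_2,\dots,\lambda_m$, none of them a zero of $\phi$, such that
$$\psi(\lambda)=A(e_\lambda,e_{\lambda_2},\dots,e_{\lambda_m})$$
satisfies $\psi(a)\ne0$. The function $\psi$ is entire of exponential type. Applying \eqref{polar} to $q\circ T^j$, and using $\|e_\lambda\|_R=e^{R|\lambda|}$, we get
\begin{equation}\label{product}
\log|\phi(\lambda)^j\psi(\lambda)|\le\log s_j+C_1j+R|\lambda|\qquad(j\ge1,\ \lambda\in\C^N).
\end{equation}

We next remove the factor $\psi$. Let $r\ge\max\{1,3|a|\}$, and choose $b$ with $|b|\le r$ and $|\phi(b)|=M_\phi(r)$. Put $\lambda(t)=a+t(b-a)$, so that $|\lambda(t)|\le3r$ for $|t|\le2$. The submean inequality at $t=0$ gives
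$$\int_\zT\log^-|\psi(\lambda(2\zeta))|\,d\zeta\le\int_\zT\log^+|\psi(\lambda(2\zeta))|\,d\zeta-\log|\psi(a)|\le C_2r.$$
The subharmonic function $j\log|\phi(\lambda(t))|$ is bounded at $t=1$ by its Poisson integral over $|t|=2$, and the Poisson kernel at that point is at most $3$. With \eqref{product} this yields
$$j\log M_\phi(r)\le\log s_j+C_1j+C_3r,\qquad C_3=3R+3C_2.$$

By (a), there are arbitrarily large $r$ with $\log M_\phi(r)\ge2(C_3+1)(\log d)\,r/\log r$. For such $r$ take $j=\lceil\log r/(2\log d)\rceil$. Then $j\log M_\phi(r)\ge(C_3+1)r$ and $d^j\le d\sqrt r$. Therefore
$$d^{-j}\log s_j\ge\frac{r-C_1j}{d\sqrt r}\longrightarrow\infty.$$
This completes the proof of Theorem \ref{main}. \qed

\begin{remark}
For $P(f)=f(0)f(\cdot+1)$ the growth in Theorem \ref{main} is optimal: every frequently hypercyclic vector $f$ satisfies $\liminf_{r\to\infty}r^{-1}\log M_f(r)>0$. The argument is the one used for the translation operator in \cite{BlaBonGro10}. For $n$ in a set of positive lower density, we have $|c_n(f)f(z+n)-z|<1/2$ on $|z|=1/2$. By Rouch\'e's Theorem, $f$ has a zero in $|z-n|<1/2$ for each such $n$, and Jensen's formula gives the lower bound.
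\end{remark}

\section{Examples of non-hypercyclic polynomials}

Theorem \ref{main} rules out every symbol of order less than one. In particular no differential operator of finite order with constant coefficients gives a hypercyclic polynomial, which contains the result of \cite{CarMur18} on $f(0)f'$. In one variable, the dividing line can be read from the coefficients.

\begin{proposition}\label{coef}
Let $N=1$ and let $P$ be as in Theorem \ref{main}. Then $P$ fails to be hypercyclic if and only if $|\phi^{(k)}(0)|^{1/k}=O(1/\log k)$.
\end{proposition}

\begin{proof}
Suppose that $\log^+M_\phi(r)\le Cr/\log r$ for $r\ge e$. Cauchy's inequality with $r=k\log k$ gives $|\phi^{(k)}(0)|\le(e^C/\log k)^k$ for $k\ge3$.

Conversely, suppose that $|\phi^{(k)}(0)|\le(C/\log k)^k$ for $k\ge2$. In $\sum|\phi^{(k)}(0)|r^k/k!$, the terms with $k\le\sqrt r$ contribute at most $\exp(O(\sqrt r\log r))$. The others contribute at most $\exp(2Cr/\log r)$. So (a) fails.
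\end{proof}

For instance, for $\alpha\ge0$ the polynomial
$$P_\alpha(f)=f(0)\sum_{k=2}^\infty\frac{f^{(k)}}{k!\,(\log k)^{\alpha k}}$$
is hypercyclic exactly when $\alpha<1$. Its symbol has exponential type zero for every $\alpha>0$, so the threshold lies strictly inside the class of symbols of type zero.

In view of Theorem \ref{criterion}, one might expect the Banach spaces to be the only infinite dimensional separable Fr\'echet spaces on which Bernardes' obstruction applies to all homogeneous polynomials. We finish by showing that this is false. We use a very lacunary K\"othe matrix, a classical device for producing spaces with few operators. Let $\beta_k=2^{k!}$ and
$$X=\Big\{x\in\C^\zN:\ \|x\|_r=\sum_{k=1}^\infty|x_k|\exp(\beta_k^r)<\infty\ \text{ for all }r\in\zN\Big\}.$$
This is an infinite dimensional Fr\'echet space with basis $(e_k)$. It is nuclear, because $\sum_k\exp(\beta_k^r-\beta_k^{r+1})<\infty$, and hence it is not normable.

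\begin{theorem}\label{none}
No homogeneous polynomial $P:X\to X$ of degree $d\ge2$ is hypercyclic.
\end{theorem}

\begin{proof}
Write $P(x)=A(x,\dots,x)$. For $\mathbf n=(n_1,\dots,n_d)$ let $n=\max n_i$, and let $a_{k,\mathbf n}$ be the $k$-th coordinate of $A(e_{n_1},\dots,e_{n_d})$. By continuity, for each $l\in\zN$ there are $s(l)\in\zN$ and $C_l>0$ such that
\begin{equation}\label{cont}
|a_{k,\mathbf n}|\le C_l\exp\big(d\beta_n^{s(l)}-\beta_k^l\big).
\end{equation}
Put $t=s(1)+1$ and $r=2t+1$. Note that $\beta_{k-1}^l=o(\beta_k)$ for each fixed $l$. Using \eqref{cont} with $l=r+1$ when $n<k$, and with $l=1$ when $n\ge k$, we obtain a constant $C$ such that
$$|a_{k,\mathbf n}|\le\begin{cases}C\exp(-\beta_k^r)&\text{if }n<k,\\ C\exp(\beta_k^t)&\text{if }n=k,\\ C\exp(\beta_n^t-\beta_k^r)&\text{if }n>k.\end{cases}$$
Set $b_k=\beta_k^t$. Summing over $\mathbf n$ and enlarging $C$, we get
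\begin{equation}\label{coord}
|P(x)_k|\le Ce^{b_k}|x_k|\,\|x\|_t+Ce^{-\beta_k^r}\|x\|_t^2\qquad\text{whenever }\|x\|_t\le1.
\end{equation}

For $j\ge0$ define $w_{j,k}=2b_k+\frac12\big((b_k-j)^+\big)^2$. Then
\begin{equation}\label{w}
2b_k\le w_{j,k}\le2b_k^2\le\beta_k^r,\qquad w_{j,k}-w_{j+1,k}\ge b_k-j-1.
\end{equation}
Fix $0<\delta<1$ with $Ce(e+1)\delta\le1$, and let
$$V_j=\{x\in X:\ |x_k|\le\delta e^{-j-w_{j,k}}\text{ for all }k\}.$$
If $x\in V_j$, then $\|x\|_t\le\delta e^{-j}\sum_ke^{-b_k}\le\delta e^{-j}$. By \eqref{coord} and \eqref{w},
$$|P(x)_k|\le C\delta^2e^{-j}\big(e^{b_k-j-w_{j,k}}+e^{-\beta_k^r}\big)\le C(e+1)\delta^2e^{-j-w_{j+1,k}}\le\delta e^{-j-1-w_{j+1,k}}.$$
Thus $P(V_j)\subseteq V_{j+1}$.

By \eqref{w}, $V_0$ contains the open set $\{\|x\|_r<\delta\}$. Every orbit that meets this set therefore tends to $0$ in the norm $\|\cdot\|_t$, and so it is not dense. An orbit that misses the set is not dense either.
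\end{proof}

We do not know a description of the Fr\'echet spaces that do support a hypercyclic homogeneous polynomial of degree at least two.

\end{document}
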